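# The exact Besov regularity of Lévy space-time white noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths and Riedle gave an integrability condition under which a Lévy-valued random measure on $\mathbb R^d$ is a tempered distribution. We determine exactly which weighted Besov spaces $B^s_{p,q}(w)$ contain it. The criterion is necessary and sufficient for every such noise, every $s\in\mathbb R$ and all $0<p,q\le\infty$, including the critical cases. For stationary noises it reduces to one-dimensional integral tests, which settle the two cases left open by Aziznejad and Fageot. The main tool at the endpoints is a Rademacher type inequality for sums of point masses.

## 1. Introduction

### 1.1 Setting

Let $(M_t)_{t\ge0}$ be a Lévy-valued random measure on $\mathbb R^d$ in the sense of [GR1], defined on a complete probability space. Each $M_t$ is an independently scattered, infinitely divisible random measure. The integrals $M_t(f)$ of bounded, compactly supported Borel functions are jointly Lévy processes, with
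$$
\log \mathbb E e^{iM_t(f)}=t\Big(i\int f\,d\gamma-\tfrac12\int f^2d\Sigma+\int\big(e^{if(x)y}-1-if(x)y1_{|y|\le1}\big)\,\nu(dx,dy)\Big).
$$
Here $\gamma$ is a locally finite signed measure and $\Sigma$ is a locally finite measure. The measure $\nu$ on $\mathbb R^d\times(\mathbb R\setminus\{0\})$ integrates $1\wedge y^2$ locally in $x$. We assume no stationarity, symmetry, moments or absence of atoms. By [GR1] there is a $\mathcal D'(\mathbb R^d)$-valued process $Y$ with $\langle Y_t,f\rangle=M_t(f)$.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix an admissible weight $w$: a smooth positive function with $|\partial^\alpha w|\le C_\alpha w$ and $w(x)\le Cw(x')\langle x-x'\rangle^N$. The main example is $w=\langle x\rangle^\rho$. Put
$$
B=B^s_{p,q}(w)=\{f:wf\in B^s_{p,q}(\mathbb R^d)\},\qquad a=\frac dp-d-s .
$$
The space $B$ contains the point masses exactly when $(2^{-ja})_{j\ge0}\in\ell^q$, that is, when
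$$
a>0,\qquad\text{or}\qquad a=0\text{ and }q=\infty. \tag{$\Delta$}
$$

### 1.2 Previous results

* Griffiths and Riedle [GR1] proved that $\mathcal S$ embeds continuously in the space of $M$-integrable functions if and only if some $\langle x\rangle^\rho$ is $M$-integrable, and that $Y$ is then $\mathcal S'$-valued. Dalang and Humeau [DH] had characterised temperedness for stationary noises.

* For stationary non-Gaussian noises and $p=q$, Aziznejad and Fageot [AF], improving [FFU], bounded the critical smoothness $\tau_p$ and the critical weight exponent $\rho_p$:
$$
\frac d{\max(p,\beta_\infty)}-d\le\tau_p\le\frac d{\max(p,\underline\beta_\infty)}-d,\qquad \rho_p\ge-\frac d{\min(p,p_{\max})}.
$$
Here $\underline\beta_\infty\le\beta_\infty$ are the Blumenthal–Getoor indices and $p_{\max}$ is the moment index. They left open the value of $\tau_p$ when the two bounds differ, and the value of $\rho_p$ for $2<p<\infty$, $p\notin2\mathbb N$. These exponents do not decide membership at the critical parameters.

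* For $1<p=q<\infty$, Griffiths and Riedle [GR2] characterised the Lévy measures on $B$ by series over a wavelet basis; see also [NR]. They deduced a regularisation criterion for non-Gaussian cylindrical Lévy processes in $L^2(\mathbb R^d)$, and worked it out for the canonical stable and the hedgehog processes.

* Local endpoint results are known in special cases: Gaussian white noise on the torus [V], stable processes on an interval [CKR], and, for $d=1$, the consequences of Bretagnolle's $p$-variation theorem [Br].

### 1.3 The general criterion

Let $\mathcal Q_j$ be the family of half-open dyadic cubes of side $2^{-j}$. The letter $R$ always denotes a cube in $\mathcal Q_0$. We write $wy$ for $w(x)y$. Define a local, weighted version of Pruitt's function [P]:
$$
H_A(r)=\frac1{r^2}\int_Aw^2\,d\Sigma+\int_{A\times\mathbb R}\Big(1\wedge\frac{|wy|^2}{r^2}\Big)d\nu,\qquad \mu(A)=H_A(1).
$$

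**The noise condition (N)** is as follows.

* For $0<p<2$:
$$
(2^{-ja}m_j^{1/p})_{j\ge0}\in\ell^q,\qquad\text{where } m_j=\sum_{Q\in\mathcal Q_j}\int_0^1\big(1\wedge H_Q(r)\big)\,r^{p-1}dr .
$$
* For $2\le p<\infty$:
$$
\sum_R\mu(R)^{p/2}+\int(1\wedge|wy|^p)\,d\nu<\infty .
$$
* For $p=\infty$: there are $K,L\in(0,\infty)$ such that $\nu\{|wy|>K\}<\infty$ and $\sum_R\inf_{u>0}e^{\Gamma_R(u)-Lu}<\infty$, where
$$
\Gamma_R(u)=u^2\int_Rw^2d\Sigma+2\int_{R\times\mathbb R}(\cosh(uwy)-1)1_{|wy|\le K}\,d\nu .
$$

For $p\ge1$ the drift condition will involve only the locally finite signed measure
$$
\gamma_w(dx)=\gamma(dx)+\int_{\mathbb R} y\,(1_{|wy|\le1}-1_{|y|\le1})\,\nu(dx,dy).
$$
For $p<1$ we centre at each scale separately, using wavelets.

Fix a sufficiently smooth tensor-product Daubechies system $\psi_\lambda(x)=\psi^G(2^jx-k)$, indexed by $\lambda=(j,G,k)\in\Lambda_j$, $j\ge0$. The functions $2^{jd/2}\psi_\lambda$ form an orthonormal basis of $L^2$. The scaling functions are included in $\Lambda_0$, and all other $\psi_\lambda$ have integral zero. Put $w_\lambda=w(2^{-j}k)$, and let $\mathbb B$ be the sequence space with quasi-norm
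$$
\|u\|=\Big\|\Big(2^{-ja}\big\|(w_\lambda u_\lambda)_{\lambda\in\Lambda_j}\big\|_{\ell^p}\Big)_{j\ge0}\Big\|_{\ell^q}.
$$
By [T, Theorem 6.15], $f\mapsto(\langle f,\psi_\lambda\rangle)_\lambda$ is an isomorphism of $B$ onto $\mathbb B$. Its inverse is $u\mapsto\sum2^{jd}u_\lambda\psi_\lambda$, with convergence in $\mathcal S'$. Set
$$
r_\lambda=\inf\Big\{r>0:\ \frac1{r^2}\int\psi_\lambda^2\,d\Sigma+\int\Big(1\wedge\frac{|\psi_\lambda(x) y|^2}{r^2}\Big)d\nu\le\frac12\Big\},
$$
$$
b_\lambda=\int\psi_\lambda\,d\gamma+\int\psi_\lambda(x)y\,\big(1_{|\psi_\lambda(x)y|\le r_\lambda}-1_{|y|\le1}\big)\,d\nu .
$$
**The drift condition (D)** is $(b_\lambda)\in\mathbb B$.

Finally, put $\|v\|_{(p)}=\|v\|_{\ell^p}$ for $p<\infty$, and $\|v\|_{(\infty)}=\sup_{n\ge1}v_n^*\sqrt{\log(n+1)}$, where $v^*$ is the decreasing rearrangement of $|v|$. Let
$$
g_j=\big\|(\mu(Q)^{1/2})_{Q\in\mathcal Q_j}\big\|_{(p)},\qquad \omega_j=2^{-ja}\sup_{Q\in\mathcal Q_j}\mu(Q)^{1/2}.
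$$
**The Gaussian condition (G)** is that $(2^{-ja}g_j)\in\ell^q$ and, if $q=\infty$, also $\sum_je^{-K/\omega_j^2}<\infty$ for some $K$.

**Theorem 1.** *Let $s\in\mathbb R$, $0<p,q\le\infty$ and $t>0$.*

**(a)** *Suppose $(\Delta)$ holds. Then $\mathbb P(Y_t\in B)=1$ if (N) and (D) hold, and $\mathbb P(Y_t\in B)=0$ otherwise. Given (N), condition (D) is equivalent to $\gamma_w\in B$ when $p\ge1$, and to $\gamma\in B$ when $\nu$ is symmetric in $y$.*

**(b)** *Suppose $(\Delta)$ fails. Then $Y_t\in B$ a.s. if and only if $\nu=0$, $\gamma\in B$ and (G) holds.*

**(c)** *If $Y_t\in B$ a.s., then $Y$ has a version with locally bounded paths in $B$. If $p,q<\infty$, this version is càdlàg in $B$.*

The overlap with [GR2] is confined to $1<p=q<\infty$. There Theorem 1 gives wavelet-free tests on $(\gamma,\Sigma,\nu)$ and does not require the noise to act on $L^2(\mathbb R^d)$.

Theorem 1 sharpens the embedding theorem of [GR1] as follows.

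**Corollary 2.** *For $t>0$, the probability that $Y_t\in\mathcal S'$ is $0$ or $1$. It is $1$ if and only if $\mu(\mathbb R^d)<\infty$ and $\gamma_w\in\mathcal S'$ for some $w=\langle x\rangle^\rho$.*

*If $w$ is $M$-integrable, as assumed in [GR1], then $Y_t\in B^{-d/2}_{2,\infty}(w)$ a.s., with the same weight. When $\nu\neq0$, neither the smoothness $-d/2$ nor the index $q=\infty$ can be improved.*

The condition of [GR1] is not necessary for $Y_t\in\mathcal S'$, as the pure drift $\gamma(dx)=e^x\cos(e^x)\,dx$ on $\mathbb R$ shows.

### 1.4 Stationary noises

Suppose $\gamma=\gamma_0\,dx$, $\Sigma=\sigma^2dx$ and $\nu=dx\otimes\nu_0$ with $\nu_0\ne0$. Put
$$
h(r)=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{y^2}{r^2}\Big)\nu_0(dy),\qquad\theta=1+\frac sd .
$$

**Theorem 3.** *Let $s,\rho\in\mathbb R$ and $0<p,q\le\infty$. The probability that $Y_1\in B^s_{p,q}(\langle x\rangle^\rho)$ is $0$ or $1$. It is $1$ if and only if*
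$$
\rho<-\frac dp,\qquad\int_{|y|>1}|y|^{d/|\rho|}\,\nu_0(dy)<\infty, \tag{S0}
$$
*and one of the following holds:*

* **(S1)** *$p\ge2$ and $(\Delta)$ holds;*
* **(S2)** *$p<2$, $\theta<1/p$ and $r\,h(r)^\theta\in L^q((0,1),dr/r)$;*
* **(S3)** *$p<2$, $\theta=1/p$, $q=\infty$, $\sigma=0$ and $\int_{|y|\le1}|y|^p\,\nu_0(dy)<\infty$.*

Let $p_{\max}=\sup\{\alpha:\int_{|y|>1}|y|^\alpha d\nu_0<\infty\}$. Let $\beta=\inf\{\alpha>0:\int_{|y|\le1}|y|^\alpha d\nu_0<\infty\}$ if $\sigma=0$, and $\beta=2$ otherwise. This is the upper index $\beta_\infty$, once the drift of a finite-variation noise is removed. By Theorem 3 the drift does not affect membership.

**Corollary 4.** *If $p_{\max}>0$, then for all $0<p\le\infty$ the suprema of the admissible $s$ and $\rho$ are*
$$
\tau_p=\frac d{\max(p,\beta)}-d,\qquad\rho_p=-\frac d{\min(p,p_{\max})}.
$$

This settles both open cases of [AF]. In particular, the lower Blumenthal–Getoor index plays no role.

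For example, an $\alpha$-stable noise with $0<\alpha<2$ lies in $B^s_{p,q}(\langle x\rangle^\rho)$ exactly when $\rho<-d/\min(p,\alpha)$ and $s\le d/\max(p,\alpha)-d$, where equality is allowed if and only if $q=\infty$ and $p\ne\alpha$.

## 2. Preliminaries

Implicit constants may depend on $d,s,p,q,w$ and the wavelets. Write $M=M_1$, $c_\lambda(t)=M_t(\psi_\lambda)$ and $c=c(1)$. A tilde denotes the difference of two independent copies. Put
$$
Z(f)=\tilde M(wf),\qquad \phi_\lambda=w_\lambda\psi_\lambda/w,\qquad\text{so that}\qquad w_\lambda\tilde c_\lambda=Z(\phi_\lambda).
$$

**Lemma 5.** *The events $\{Y_t\in B\}$ and $\{c(t)\in\mathbb B\}$ agree up to a null set. On them, $Y_t=\sum2^{jd}c_\lambda(t)\psi_\lambda$ a.s.*

*Proof.* If $f_n\to f$ uniformly with supports in a fixed compact set, then $M_t(f_n)\to M_t(f)$ in probability. Apply this to mollifications of $\psi_\lambda$. It shows that, a.s. on $\{Y_t\in B\}$, the wavelet coefficients of $Y_t$ are the $c_\lambda(t)$.

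Conversely, apply it to the partial sums of the wavelet series of $f\in\mathcal D$. It shows that, a.s. on $\{c(t)\in\mathbb B\}$, the element $\sum2^{jd}c_\lambda(t)\psi_\lambda$ of $B$ agrees with $Y_t$ at $f$. Let $f$ range over a countable dense subset of $\mathcal D$. ∎

We use two properties of the wavelets.

**(W1)** For $\lambda\in\Lambda_j$ we have $|\phi_\lambda|\lesssim1$ and $|\nabla\phi_\lambda|\lesssim2^j$. The function $\phi_\lambda$ vanishes outside a union $U_\lambda$ of boundedly many cubes of $\mathcal Q_j$. The set $\Lambda_j$ splits into boundedly many classes, within each of which the $U_\lambda$ are disjoint. Coefficients in one class are therefore independent.

**(W2)** There are $J$ and $c_0>0$ such that, for every $x$ and $j\ge0$, some $\lambda\in\Lambda_j\cup\dots\cup\Lambda_{j+J}$ satisfies $|\phi_\lambda(x)|\ge c_0$.

Property (W1) is immediate. Property (W2) is a covering property of the kind used in [EJ]. To prove it, suppose that all mean-zero wavelets vanish at some $x$. The wavelet expansion then gives $f(x)=\int fg$ for all $f\in\mathcal D$, with $g$ a finite combination of scaling functions. This is impossible. By compactness, finitely many mean-zero wavelets have maximum modulus bounded below on $[0,1]^d$. Integer translation and dyadic dilation give (W2).

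For an infinitely divisible variable $X$ with triplet $(g,v,\Pi)$, put
$$
h_X(r)=\frac v{r^2}+\int\Big(1\wedge \frac{y^2}{r^2}\Big)d\Pi,\qquad b_X(r)=g+\int y\,(1_{|y|\le r}-1_{|y|\le1})\,d\Pi .
$$
Thus $H_A=h_{M(w1_A)}$. Write $h_\lambda=h_{w_\lambda c_\lambda}$. For $Q\in\mathcal Q_j$, let $\Lambda(Q)$ consist of the $\lambda$ of levels $j,\dots,j+J$ with $U_\lambda\cap Q\neq\emptyset$. By (W1) and (W2),
$$
h_\lambda\lesssim\sum_{Q\in\mathcal Q_j,\ Q\subset U_\lambda}H_Q\quad(\lambda\in\Lambda_j),\qquad\qquad H_Q\lesssim\sum_{\lambda\in\Lambda(Q)}h_\lambda. \tag{1}
$$
These sums have boundedly many terms, and each term occurs in boundedly many sums.

**Lemma 6.** *For every infinitely divisible $X$ and $r>0$:*

1. $\mathbb P(|X-b_X(r)|>r)\le h_X(r)$.
2. $\mathbb E(1\wedge\tilde X^2/r^2)\asymp1\wedge h_X(r)$.
3. *If $0<p<2$, then* $\mathbb E(1\wedge|\tilde X|^p)\asymp\int_0^1(1\wedge h_X(r))r^{p-1}dr$.
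4. *If $2\le p<\infty$, then* $\mathbb E(1\wedge|\tilde X|^p)\gtrsim1\wedge\big(h_X(1)^{p/2}+\int(1\wedge|y|^p)\,d\Pi\big)$.

*Proof.* Separate the jumps larger than $r$, and use the variance of the remaining part. This gives part 1 and the upper bound in part 2.

For the lower bound, write $\mathbb Ee^{iu\tilde X}=e^{-\Phi(u)}$. Since $1-\frac{\sin z}z\gtrsim1\wedge z^2$, the average of $\Phi$ over $[0,1/r]$ is $\gtrsim h_X(r)$. For $u$ in this interval,
$$
1-e^{-\Phi(u)}=\mathbb E(1-\cos u\tilde X)\le2\,\mathbb E(1\wedge\tilde X^2/r^2).
$$
This proves part 2. Part 3 follows from part 2 and
$$
\int_0^1(1\wedge x^2/r^2)\,r^{p-1}dr\asymp1\wedge|x|^p\qquad(0<p<2). \tag{2}
$$

For part 4, put $r_0=h_X(1)^{1/2}$. Jensen's inequality and part 2 give the lower bound $1\wedge r_0^p$, so we may assume $0<r_0<1$. Embed $\tilde X$ in a symmetric Lévy process on $[0,1]$. A jump larger than $r$ forces its maximum modulus above $r/2$. By Lévy's inequality,
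$$
1-e^{-2\Pi(|y|>r)}\le2\,\mathbb P(|\tilde X|>r/2).
$$
For $r_0\le r\le1$ we have $\Pi(|y|>r)\le1$, and hence $\Pi(|y|>r)\lesssim\mathbb P(|\tilde X|>r/2)$. Therefore
$$
\int(1\wedge|y|^p)\,d\Pi=\int(r_0\wedge|y|)^p\,d\Pi+\int_{r_0}^1pr^{p-1}\Pi(|y|>r)\,dr\lesssim r_0^p+\mathbb E(1\wedge|\tilde X|^p).\qquad∎
$$

**Lemma 7.** *Let $\xi\in\mathbb B$ a.s., and let $v_\lambda\ge0$ be deterministic numbers with $\delta=\inf_\lambda\mathbb P(|\xi_\lambda|\ge v_\lambda)>0$. Then $v\in\mathbb B$. The same holds with any $\ell^r$, $0<r\le\infty$, in place of $\mathbb B$.*

*Proof.* Let $\eta=\min(1,p,q)$. Choose $K$ such that $A=\{\|\xi\|\le K\}$ has probability at least $1-\delta/2$. Then $\mathbb E(|\xi_\lambda|^\eta1_A)\ge\delta v_\lambda^\eta/2$. The functional $u\mapsto\||u|^{1/\eta}\|^\eta$ is a weighted $\ell^{q/\eta}(\ell^{p/\eta})$ norm. Minkowski's inequality gives $\frac\delta2\|v\|^\eta\le\mathbb E(\|\xi\|^\eta1_A)\le K^\eta$. The proof for $\ell^r$ is the same. ∎

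## 3. An endpoint inequality

For a measure or noise $\zeta$, put
$$
N_p(\zeta)=\sup_{j\ge0}\big\|(\zeta(\phi_\lambda))_{\lambda\in\Lambda_j}\big\|_{\ell^p}.
$$
For one fixed level, the next inequality follows from Khintchine's inequality. Its content is that the supremum over all levels costs only a constant.

**Proposition 8.** *Let $0<p\le2$. Let $\zeta=\sum_{i=1}^n\varepsilon_iz_i\delta_{x_i}$, where $z_i\in\mathbb R$, $x_i\in\mathbb R^d$ and the $\varepsilon_i$ are independent symmetric signs. Then, uniformly in $n$ and the points $x_i$,*
$$
\|N_p(\zeta)\|_{L^k(\Omega)}\lesssim\sqrt k\,\|z\|_{\ell^p}\qquad(k\ge1).
$$

*Proof.* For $p\le1$ the bound holds pointwise, by (W1). Let $1<p\le2$, and normalise so that $\pi=\sum|z_i|^p\delta_{x_i}$ is a probability measure.

For each $Q\in\mathcal Q_j$ with $\pi(Q)>0$, averaging provides $x_Q\in Q$ with
$$
D_Q:=\int_Q(2^j|x-x_Q|)^p\,\pi(dx)\le\frac1{\pi(Q)}\iint_{Q\times Q}(2^j|x-x'|)^p\,\pi(dx)\pi(dx').
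$$
Also $D_Q\lesssim\pi(Q)$. Multiplying the two bounds and summing a geometric series,
$$
\sum_j\sum_{Q\in\mathcal Q_j}D_Q^2\lesssim\iint\sum_{j:\ 2^j|x-x'|\le\sqrt d}(2^j|x-x'|)^p\,\pi(dx)\pi(dx')\lesssim1. \tag{3}
$$

On each cube $Q$, split $\phi_\lambda$ into its value at $x_Q$ and a remainder. By (W1),
$$
\sum_{\lambda\in\Lambda_j}|\zeta(\phi_\lambda)|^p\lesssim V_j+W_j,
$$
where
$$
V_j=\sum_{Q\in\mathcal Q_j}|\zeta(Q)|^p,\qquad W_j=\sum_{Q\in\mathcal Q_j}O_Q,\qquad O_Q=\sum_{\lambda\in\Lambda_j}\big|\zeta\big((\phi_\lambda-\phi_\lambda(x_Q))1_Q\big)\big|^p .
$$

*The remainders.* Each $O_Q$ has boundedly many nonzero terms. Khintchine's inequality, the Lipschitz bound in (W1) and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$ give $\mathbb EO_Q^2\lesssim D_Q^2$. Hence $\mathbb EW_j\lesssim\sum_{Q\in\mathcal Q_j}\pi(Q)=1$. The $O_Q$ of one level are independent, so (3) gives $\sum_j\operatorname{Var}W_j\lesssim1$. Thus
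$$
\mathbb E\sup_jW_j\le\sup_j\mathbb EW_j+\Big(\sum_j\operatorname{Var}W_j\Big)^{1/2}\lesssim1.
$$

*The constant parts.* We adapt Lévy's classical argument for quadratic variation along nested partitions. Let $\mathcal G_j$ consist of the events that are invariant, for every $Q\in\mathcal Q_j$, under flipping all $\varepsilon_i$ with $x_i\in Q$. Then $\mathcal G_{j+1}\subset\mathcal G_j$, and $V_j$ is $\mathcal G_j$-measurable. With new independent signs $\varepsilon'_{Q'}$, and since $p\le2$,
$$
\mathbb E(V_j\mid\mathcal G_{j+1})=\sum_{Q\in\mathcal Q_j}\mathbb E_{\varepsilon'}\Big|\sum_{Q'\in\mathcal Q_{j+1},\,Q'\subset Q}\varepsilon'_{Q'}\zeta(Q')\Big|^p\le V_{j+1}.
$$
So $V_m,V_{m-1},\dots,V_0$ is a nonnegative supermartingale for every $m$, and $\mathbb EV_m\le1$. The maximal inequality gives $\mathbb P(\sup_jV_j>u)\le1/u$.

Together these estimates give $\mathbb P(N_p(\zeta)^p>u)\lesssim1/u$. As $p>1$, it follows that $\mathbb EN_p(\zeta)\lesssim1$. Finally, $N_p(\zeta)$ is the norm of a Rademacher sum in $\ell^\infty(\ell^p)$. The Kahane–Khintchine inequality [LT, §4.3] bounds its $L^k$ norm by $C\sqrt k$ times its $L^1$ norm. ∎

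Write $Z_R(f)=Z(f1_R)$.

**Lemma 9.** *The following estimates hold, the last with a constant $C_1$ independent of $R$, $u$ and the noise:*
$$
\mathbb EN_p(Z)^p\lesssim\sup_n\sum_{Q\in\mathcal Q_n}\mathbb E|Z(Q)|^p\qquad(0<p\le2), \tag{4}
$$
$$
\mathbb EN_2(Z_R)^p\lesssim\mathbb E|Z(R)|^p\qquad(2\le p<\infty), \tag{5}
$$
$$
\mathbb E\exp\big(uN_2(Z_R)/C_1\big)\le2\,\mathbb Ee^{uZ(R)}\qquad(u>0). \tag{6}
$$

*Proof.* Approximate $Z$ by $\sum_QZ(Q)\delta_{x_Q}$, where $Q\in\mathcal Q_n$, $Q\subset[-n,n)^d$ and $x_Q\in Q$. For $Z_R$, sum over $Q\subset R$. All coefficients converge in probability, hence a.s. along a subsequence. By Fatou's lemma it suffices to treat these finite sums. The $Z(Q)$ are independent and symmetric, so we may insert random signs and condition on the values $z_i$ of the $Z(Q)$.

Now (4) follows from Proposition 8. So does (5), because $\|z\|_{\ell^2}^p\le\mathbb E|\sum\varepsilon_iz_i|^p$ for $p\ge2$.

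For (6), split the indices as in [MS], with $I=\{i:u|z_i|\le1\}$, and let $\zeta_I$ be the part of $\zeta$ indexed by $I$. Proposition 8 is a subgaussian bound, so
$$
\mathbb Ee^{vN_2(\zeta_I)}\le2\exp\Big(Cv^2\sum_{i\in I}z_i^2\Big)\qquad(v>0).
$$
Also $N_2(\zeta-\zeta_I)\lesssim\sum_{i\notin I}|z_i|$. For large $C_1$ we obtain
$$
\mathbb Ee^{uN_2(\zeta)/C_1}\le2\exp\Big(\tfrac14\sum_i\min(u^2z_i^2,u|z_i|)\Big)\le2\prod_i\cosh(uz_i)=2\,\mathbb Ee^{u\sum\varepsilon_iz_i}.\qquad∎
$$

## 4. The symmetrised noise

**Proposition 10.** *Assume $(\Delta)$. If (N) holds, then $\tilde c\in\mathbb B$ a.s. If $\mathbb P(\tilde c\in\mathbb B)>0$, then (N) holds.*

*Proof.* For $p<\infty$ put
$$
T_j=\sum_{\lambda\in\Lambda_j}\big(1\wedge|Z(\phi_\lambda)|^p\big),\qquad n_j=\mathbb ET_j.
$$
By (W1), $T_j$ is a sum of boundedly many series of independent $[0,1]$-valued variables. So $n_j=\infty$ forces $T_j=\infty$ a.s., and otherwise $\operatorname{Var}T_j\lesssim n_j$. If all $n_j$ are finite, Chebyshev's inequality and Borel–Cantelli give $|T_j-n_j|\le j\sqrt{n_j}$ eventually. Hence, a.s. for all large $j$,
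$$
T_j\le2n_j+j^2,\qquad n_j\le2T_j+j^2. \tag{7}
$$
For $p<2$, Lemma 6(3) and (1) give
$$
n_j\lesssim m_j\lesssim n_j+\dots+n_{j+J}. \tag{8}
$$

**Sufficiency.** Assume (N). If $p<2$, then $m_0<\infty$ gives $\sum_R1\wedge\mu(R)<\infty$. Thus $\mu(\mathbb R^d)<\infty$, which is (N) for $p=2$.

Put $K=1$ if $p<\infty$. In all cases $\nu\{|wy|>K\}<\infty$. The jumps in this set contribute finitely many point masses, which lie in $B$ by $(\Delta)$. Removing them preserves (N). We may therefore assume $|wy|\le K$ $\nu$-a.e. By $(\Delta)$, it is enough to prove $N_p(Z)<\infty$; we do so in all cases except the last.

*Case $2\le p<\infty$.* Each $U_\lambda$ meets boundedly many unit cubes, so $N_p(Z)^p\lesssim\sum_RN_2(Z_R)^p$. By (5) and Rosenthal's inequality for infinitely divisible variables,
$$
\mathbb EN_p(Z)^p\lesssim\sum_R\mathbb E|Z(R)|^p\lesssim\sum_R\mu(R)^{p/2}+\int|wy|^p\,d\nu<\infty .
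$$

*Case $p=\infty$.* Here $\mathbb Ee^{uZ(R)}=e^{\Gamma_R(u)}$. By (6), each $N_2(Z_R)$ is finite and
$$
\mathbb P(N_2(Z_R)>C_1L)\le2\inf_{u>0}e^{\Gamma_R(u)-Lu}.
$$
Borel–Cantelli gives $N_\infty(Z)\lesssim\sup_RN_2(Z_R)<\infty$ a.s.

*Case $p<2$, $a=0$.* By Lemma 6(3),
$$
\sum_{Q\in\mathcal Q_n}\mathbb E|Z(Q)|^p\le\sum_{Q\in\mathcal Q_n}\Big(\mathbb E(1\wedge|Z(Q)|^p)+\mathbb EZ(Q)^2\Big)\lesssim m_n+\mu(\mathbb R^d).
$$
This is bounded in $n$, so (4) applies.

*Case $p<2$, $a>0$.* The first case gives $N_2(Z)<\infty$ a.s. Moreover,
$$
\sum_{\lambda\in\Lambda_j}|Z(\phi_\lambda)|^p\le(1\vee N_2(Z))^p\,T_j .
$$
Since $(2^{-ja}j^{2/p})\in\ell^q$, the claim follows from (7) and (8).

**Necessity.** Assume $\mathbb P(\tilde c\in\mathbb B)>0$. If $p<\infty$, then $(2^{-ja}T_j^{1/p})\in\ell^q$ with positive probability. In particular every $n_j$ is finite.

*Case $p<2$.* If $a>0$, then (7) and (8) give (N). If $a=0$ and $n_j\to\infty$ along a subsequence, then $T_j/n_j\to1$ in probability along it. This gives $\sup_jT_j=\infty$ a.s., a contradiction. So $(n_j)$ is bounded, and (8) gives (N).

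*Case $2\le p<\infty$.* By Lemma 6(4), the finite numbers
$$
h_\lambda(1)^{p/2}+\int(1\wedge|\phi_\lambda wy|^p)\,d\nu
$$
are summable over $\lambda\in\Lambda_0\cup\dots\cup\Lambda_J$. Now (1) and (W2) give (N).

*Case $p=\infty$.* For some $K_0$, with positive probability $|Z(\phi_\lambda)|\le K_0$ for all $\lambda$ of level at most $J$. Independence within the classes of (W1) shows that $\mathbb P(|Z(\phi_\lambda)|>K_0)$ is summable over these $\lambda$.

By (W2) we can write $1_R=\sum_{\lambda\in\Lambda(R)}f_\lambda\phi_\lambda$, with Borel functions $|f_\lambda|\le1/c_0$. For independent symmetric $\xi_i$ and $|\alpha_i|\le1$, the contraction principle [LT, Theorem 4.4] states that
$$
\mathbb P\Big(\Big|\sum\alpha_i\xi_i\Big|>u\Big)\le2\,\mathbb P\Big(\Big|\sum\xi_i\Big|>u\Big).
$$
Approximating $f_\lambda$ by simple functions gives $\mathbb P(|Z(f_\lambda\phi_\lambda)|>K_0/c_0)\le2\mathbb P(|Z(\phi_\lambda)|>K_0)$. Hence $\sum_R\mathbb P(|Z(R)|>K_1)<\infty$ for some $K_1>0$.

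Let $X^R$ be a Lévy process with $X^R_1$ distributed as $Z(R)$. Put $\pi_R=\mathbb P(\sup_{t\le1}|X^R_t|>K_1)$. By Lévy's inequality, $\sum_R\pi_R<\infty$. Let $K=2K_1$. A jump larger than $K$ forces the supremum above $K_1$, so
$$
1-\exp\big(-2\nu\{x\in R,\ |wy|>K\}\big)\le\pi_R .
$$
Thus $\nu\{|wy|>K\}<\infty$.

Let $\bar X$ be $X^R$ with these jumps removed. The two processes agree on $[0,1]$ when $\sup_{t\le1}|X_t^R|\le K_1$. Hence $\mathbb P(\sup_{t\le1}|\bar X_t|>K_1)\le\pi_R$. Apply the strong Markov property at the successive times when $\bar X$ has moved by more than $K_1$. Each move has size at most $3K_1$, so
$$
\mathbb P(|\bar X_1|>3nK_1)\le\pi_R^n .
$$
If $0<\pi_R\le1/4$, choose $u$ with $e^{3K_1u}=\pi_R^{-1/2}$. Then
$$
e^{\Gamma_R(u)-9K_1u}=\pi_R^{3/2}\,\mathbb Ee^{u\bar X_1}\le\pi_R^{3/2}\sum_{n\ge0}\pi_R^{-(n+1)/2}\pi_R^n\le2\pi_R .
$$
Take $L=9K_1$. The infimum in (N) is zero when $\pi_R=0$, and is at most $1$ for the finitely many $R$ with $\pi_R>1/4$. So (N) holds. ∎

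## 5. Proof of Theorem 1

### 5.1 Centring

**Proposition 11.** *Assume $(\Delta)$ and (N). Then $(r_\lambda)\in\mathbb B$, and $c(t)-tb\in\mathbb B$ a.s. for each $0<t\le1$. If $p\ge1$, then also $c-(\int\psi_\lambda\,d\gamma_w)_\lambda\in\mathbb B$ a.s.*

*Proof.* By Proposition 10, $\tilde c\in\mathbb B$ a.s. We first show that, for deterministic sequences $v$ and $e$,
$$
e\in\mathbb B\ \text{ and }\ \inf_\lambda\mathbb P(|c_\lambda-v_\lambda|\le e_\lambda)>0\quad\Longrightarrow\quad c-v\in\mathbb B\ \text{a.s.} \tag{9}
$$
By Fubini's theorem there is a deterministic $u$ with $c-u\in\mathbb B$ a.s. On the event in (9) we have $|c_\lambda-u_\lambda|\ge(|u_\lambda-v_\lambda|-e_\lambda)_+$. Lemma 7 gives $u-v\in\mathbb B$, which proves (9). For $t\le1$, condition (N) passes to $(t\Sigma,t\nu)$, so (9) also holds for $c(t)$.

If $r_\lambda>0$, then $h_{c_\lambda}(r_\lambda)=1/2$ by continuity. Lemma 6(2) then gives $\mathbb P(|\tilde c_\lambda|\ge\epsilon r_\lambda)\ge\epsilon$ for an absolute $\epsilon>0$. So $(r_\lambda)\in\mathbb B$ by Lemma 7. By Lemma 6(1),
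$$
\mathbb P(|c_\lambda(t)-tb_\lambda|\le r_\lambda)\ge1/2\qquad(t\le1).
$$
This also holds if $r_\lambda=0$, since $c_\lambda(t)-tb_\lambda$ is then compound Poisson with rate at most $1/2$. Now (9) gives $c(t)-tb\in\mathbb B$.

Let $p\ge1$ and $v_\lambda=\int\psi_\lambda\,d\gamma_w$. We have $\sup_R\mu(R)<\infty$. This is clear for $p<\infty$. For $p=\infty$, note that $\Gamma_R(u)\ge u^2\mu_K(R)$, where
$$
\mu_K(R)=\int_Rw^2d\Sigma+\int_{R\times\mathbb R}|wy|^21_{|wy|\le K}\,d\nu .
$$
So (N) gives $\sum_Re^{-L^2/(4\mu_K(R))}<\infty$. Hence $\mu(R)\le\mu_K(R)+\nu\{|wy|>K\}$ is bounded.

In law, $w_\lambda(c_\lambda-v_\lambda)$ is the sum of two independent variables:

* a centred variable $X_\lambda$, formed from the Gaussian part and the compensated jumps with $|wy|\le1$, which has variance $\lesssim\mu(U_\lambda)$;
* a compound Poisson variable, which vanishes with probability at least $e^{-\mu(U_\lambda)}$.

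By Markov's inequality, the probability bound in (9) holds with $e_\lambda=2\mathbb E|X_\lambda|/w_\lambda$. It remains to show $e\in\mathbb B$. If $p\ge2$,
$$
\|(w_\lambda e_\lambda)_{\lambda\in\Lambda_j}\|_{\ell^p}\lesssim\|(\mu(Q)^{1/2})_{Q\in\mathcal Q_j}\|_{\ell^p}\le\|(\mu(R)^{1/2})_R\|_{\ell^p}<\infty.
$$
If $1\le p<2$, use $\mathbb E|X_\lambda|\le\mathbb E|\tilde X_\lambda|\le\mathbb E(1\wedge|\tilde X_\lambda|)+\mathbb E\tilde X_\lambda^2$ and $h_{X_\lambda}\le h_\lambda$. Jensen's inequality, Lemma 6(3) and (1) give
$$
\sum_{\lambda\in\Lambda_j}(w_\lambda e_\lambda)^p\lesssim m_j+\mu(\mathbb R^d)^p.
$$
In both cases $(\Delta)$ and (N) give $e\in\mathbb B$. ∎

### 5.2 Part (a)

If $\mathbb P(c\in\mathbb B)>0$, then $\mathbb P(\tilde c\in\mathbb B)>0$, so (N) holds. Given (N), Proposition 11 shows that $c\in\mathbb B$ a.s. if $b\in\mathbb B$, and $c\notin\mathbb B$ a.s. otherwise. With Lemma 5, this proves the criterion for $t=1$.

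For $p\ge1$, Proposition 11 also shows that (D) is equivalent to $(\int\psi_\lambda d\gamma_w)\in\mathbb B$. By Lemma 5 for a deterministic noise, this means $\gamma_w\in B$. If $\nu$ is symmetric, then $b_\lambda=\int\psi_\lambda d\gamma$, so (D) means $\gamma\in B$.

If $Y_1\in B$ a.s., Proposition 11 gives $Y_t\in B$ a.s. for $t\le1$. Adding increments extends this to all $t$. Applying these conclusions to the noise $(M_{tu})_{u\ge0}$ gives the converse implication and the zero–one law at time $t$. ∎

### 5.3 Part (b)

The stated conditions are invariant under rescaling time, so let $t=1$.

Suppose $\nu\ne0$ and $c\in\mathbb B$ a.s. Separate the jumps in a set of finite positive $\nu$-measure. In law,
$$
c=c^0+\sum_{i\le N}y_i(\psi_\lambda(x_i))_\lambda ,
$$
where the Poisson variable $N$ is independent of $c^0$ and of the $(x_i,y_i)$. Conditioning on $N=0$ and on $N=1$ shows that $(\psi_\lambda(x_1))_\lambda\in\mathbb B$ a.s. By (W2) this implies $(\Delta)$, a contradiction.

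Now let $\nu=0$. We use standard Gaussian tools [LT, Chapter 3]; compare [HV]. Write $c_\lambda=\int\psi_\lambda d\gamma+G_\lambda$. Since $G$ is symmetric, $c\in\mathbb B$ a.s. if and only if $\gamma\in B$ and $G\in\mathbb B$ a.s. We may assume $\Sigma\neq0$.

Put $F_j=\|(w_\lambda G_\lambda)_{\lambda\in\Lambda_j}\|_{\ell^p}$. For independent centred Gaussian variables with standard deviations $v_n$, the expected $\ell^p$ quasi-norm is comparable to $\|v\|_{(p)}$; for $p=\infty$ see [vH, §2]. The variance of $w_\lambda G_\lambda$ is $h_\lambda(1)$. Thus (W1) and (1) give
$$
\mathbb EF_j\lesssim g_j\lesssim\mathbb EF_j+\dots+\mathbb EF_{j+J}.
$$
If $F_j$ is a.s. finite, its $L^k$ quasi-norms are finite and comparable, uniformly in $j$. For $p\ge1$ this is Gaussian moment equivalence. For $p<1$ it follows from Lemma 7 and the inequalities of Minkowski and Hölder.

If $G\in\mathbb B$ a.s., Paley–Zygmund therefore gives $\inf_j\mathbb P(F_j\ge\frac12\mathbb EF_j)>0$, and Lemma 7 gives $(2^{-ja}g_j)\in\ell^q$. For $q<\infty$ this condition is also sufficient, since $\mathbb E\|G\|^q\lesssim\sum_j(2^{-ja}g_j)^q$.

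Let $q=\infty$, so that $a<0$, and assume $\sup_j2^{-ja}g_j<\infty$. Then $p>2$, because $g_j\ge\mu(\mathbb R^d)^{1/2}>0$ for $p\le2$. By (W1) and $\ell^{p'}\subset\ell^2$, a norm-one functional of the vector $2^{-ja}(w_\lambda G_\lambda)_{\lambda\in\Lambda_j}\in\ell^p$ has variance $\lesssim\omega_j^2$. Gaussian concentration gives
$$
\mathbb P\big(2^{-ja}(F_j-\mathbb EF_j)>u\big)\le e^{-u^2/(C\omega_j^2)}.
$$
So (G) is sufficient, by Borel–Cantelli.

Conversely, suppose $G\in\mathbb B$ a.s. By (1), choose $\lambda_j$ of level between $j$ and $j+J$ such that $X_j=2^{-ja}w_{\lambda_j}G_{\lambda_j}$ has variance $\gtrsim\omega_j^2$. The Gaussian sequence $(X_j)$ is a.s. bounded. For $i>j$,
$$
|\mathbb EX_iX_j|\lesssim2^{-(i+j)a}\mu(U_{\lambda_i})\lesssim2^{(i-j)a}\omega_i^2.
$$
Since $a<0$, there is $l$ such that $\mathbb E(X_i-X_j)^2\ge\mathbb EX_j^2$ whenever $i-j\ge l$. Sudakov's minoration, applied in each residue class modulo $l$, gives
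$$
\#\{j:\omega_j\ge\epsilon\}\le l\,e^{C/\epsilon^2}.
$$
Hence $\sum_je^{-K/\omega_j^2}<\infty$ for $K>C$. ∎

### 5.4 Part (c)

By (a) and (b), $c(t)\in\mathbb B$ a.s. for each $t$. Choose càdlàg versions of all coordinates. Let $\eta=\min(1,p,q)$, so that $\|\cdot\|^\eta$ is subadditive. Let $X_t$ be the restriction of $c(t)$ to any set of indices, and put $f(t)=\mathbb P(\|X_t\|^\eta>u)$.

Since $X_t$ has the law of $X_{t+v}-X_v$, we have $\mathbb P(\|X_t\|^\eta>2u)\le f(t+v)+f(v)$. Average over $v\in[0,T]$ and apply Etemadi's maximal inequality, whose proof uses only subadditivity and independent increments. Right continuity of the coordinates lets us pass from finite time grids to $[0,T]$:
$$
\mathbb P\Big(\sup_{t\le T}\|X_t\|^\eta>6u\Big)\le3\sup_{t\le T}\mathbb P(\|X_t\|^\eta>2u)\le\frac6T\int_0^{2T}f(t)\,dt.
$$
Taking all indices and letting $u\to\infty$ proves local boundedness, by dominated convergence.

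If $p,q<\infty$, fix $u>0$ and take the complements of an increasing, exhausting sequence of finite index sets. The right side tends to zero. The suprema on the left decrease, so they tend to zero a.s. Thus $c(\cdot)$ is a.s. a locally uniform limit of càdlàg paths in $\mathbb B$. Lemma 5 completes the proof. ∎

### 5.5 Proof of Corollary 2

By [K], $\mathcal S'=\bigcup_{n>d/2}B^{-n}_{2,2}(\langle x\rangle^{-n})$. If $\mathbb P(Y_t\in\mathcal S')>0$, then $Y_t$ lies in one of these spaces with positive probability. Theorem 1(a) gives the stated conditions.

Conversely, suppose $\mu(\mathbb R^d)<\infty$. The noise $M_t-t\gamma_w$ has corrected drift zero. Theorem 1(a) gives $Y_t-t\gamma_w\in B^{-d/2}_{2,\infty}(w)$ a.s. So $Y_t\in\mathcal S'$ a.s. if $\gamma_w\in\mathcal S'$.

By [RR, Theorem 2.7], $w$ is $M$-integrable if and only if $\mu(\mathbb R^d)+\int w\,d|\gamma_w|<\infty$. In that case (W1) gives $\sup_j\sum_{\lambda\in\Lambda_j}w_\lambda|\int\psi_\lambda d\gamma_w|<\infty$, so $\gamma_w\in B^{-d/2}_{2,\infty}(w)$. Optimality follows from Theorem 1(b). ∎

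## 6. Stationary noises

In this section $w=\langle x\rangle^\rho$, and constants may also depend on the noise. The function $h$ is positive and nonincreasing, and $r^2h(r)$ is nondecreasing.

### Proof of Theorem 3

**Zero–one law.** Group the $c_\lambda$ by the unit cube containing $2^{-j}k$. This gives a stationary, finitely dependent, hence ergodic field on $\mathbb Z^d$. The event $\{c\in\mathbb B\}$ is shift invariant, so it has probability $0$ or $1$.

**First reductions.** By Theorem 1(b), $(\Delta)$ is necessary. The coefficients of the scaling functions are identically distributed, infinitely divisible and nondegenerate, hence unbounded. For $p<\infty$, Lemma 7 shows that membership forces $(w(k))_{k\in\mathbb Z^d}\in\ell^p$, that is, $\rho<-d/p$. For $p=\infty$, infinitely many of these coefficients are independent, so membership forces $\rho<0$.

From now on assume $(\Delta)$ and $\rho<-d/p$. Put $\kappa=d/|\rho|<p$.

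**(N) implies (D).** For the scaling functions, $b_\lambda$ does not depend on $k$, and $(w(k))\in\ell^p$. Let $\psi_\lambda$ have level $j$ and integral zero. If $r_\lambda=0$, then $\nu_0$ is finite and $b_\lambda=0$. If $r=r_\lambda>0$, then $\int\psi_\lambda\,dx=0$ gives
$$
b_\lambda=\iint\psi_\lambda(x)y\,\big(1_{|\psi_\lambda(x)y|\le r}-1_{|y|\le r}\big)\,dx\,\nu_0(dy).
$$
The integrand is bounded in modulus by $Cr\,1_{U_\lambda}(x)1_{|y|>r/C}$. Also $|\psi_\lambda|\gtrsim1$ on a set of measure $\gtrsim2^{-jd}$. Therefore
$$
|b_\lambda|\lesssim r\,2^{-jd}h(r)\lesssim r\,h_{c_\lambda}(r)=r_\lambda/2 .
$$
Proposition 11 now gives (D). It remains to evaluate (N).

**Case $2\le p<\infty$.** Direct integration gives
$$
\int_{\mathbb R^d}(1\wedge|w(x)y|^p)\,dx\asymp|y|^p\wedge|y|^\kappa. \tag{10}
$$
So the integral in (N) is finite exactly when (S0) holds. In that case the series in (N) also converges. Indeed, if $\kappa\ge2$, then $\nu_0$ has a second moment and $\mu(R)\lesssim\sup_Rw^2$. If $\kappa<2$, then $w\in L^2$, and (10) with $p=2$ gives $\mu(\mathbb R^d)<\infty$.

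**Case $p=\infty$.** The condition $\nu\{|wy|>K\}<\infty$ forces the moment condition in (S0). Conversely, assume (S0) and choose a finite $p_1>\max(2,\kappa)$. The previous case and the wavelet norms give
$$
Y_1\in B^{d/p_1-d}_{p_1,\infty}(w)\subset B^{-d}_{\infty,\infty}(w)\subset B .
$$

**Case $p<2$.** We have $H_Q(r)=\int_Qh(r/w(x))\,dx$, and the integrand varies by a bounded factor on $Q$. Substituting $r=w(x)u$,
$$
m_j\asymp\int_0^\infty(2^{jd}\wedge h(u))\,u^{p-1}\Big(\int_{\{w\le1/u\}}w^p\,dx\Big)du .
$$
The inner integral is comparable to $1\wedge u^{\kappa-p}$. Hence
$$
m_j\asymp v_j+\int_1^\infty h(u)u^{\kappa-1}du,\qquad v_j=\int_0^1(2^{jd}\wedge h(u))\,u^{p-1}du .
$$
Since $\kappa<2$, the integral over $(1,\infty)$ is comparable to $\sigma^2+\int(y^2\wedge|y|^\kappa)\,d\nu_0$. Thus (N) is equivalent to (S0) together with
$$
(2^{-ja}v_j^{1/p})_j\in\ell^q. \tag{11}
$$

Note that $ap=d(1-\theta p)$. If $\theta=1/p$, then $q=\infty$, and (11) says $\int_0^1h(u)u^{p-1}du<\infty$. By (2), this is (S3).

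Let $0<\theta<1/p$. For $i\ge0$ put
$$
I_i=\Big\{n\ge0:\ 2^{id}\le \frac{h(2^{-n})}{h(1)}<2^{(i+1)d}\Big\},\qquad A_i=\sup_{n\in I_i}2^{-n}h(2^{-n})^\theta,
$$
with $A_i=0$ if $I_i$ is empty. On $I_i$, the sequence $2^{-n}h(2^{-n})^\theta$ is uniformly comparable to a geometric sequence. Its $\ell^p$ and $\ell^q$ quasi-norms there are therefore comparable to $A_i$. This has two consequences. First, (S2) is equivalent to $(A_i)\in\ell^q$. Second,
$$
2^{-jap}v_j\asymp2^{-jap}\sum_{n\ge0}2^{-np}\big(2^{jd}\wedge h(2^{-n})\big)\asymp\sum_{i\ge0}A_i^p\,k(j-i),
$$
where $k(m)=\min(2^{md\theta p},2^{-md(1-\theta p)})$. This kernel decays exponentially in both directions, so convolution with it is bounded on $\ell^{q/p}$. Since also $k(0)=1$, condition (11) is equivalent to $(A_i)\in\ell^q$, and hence to (S2).

Finally let $\theta\le0$. Then (S2) holds, because $h\ge h(1)>0$ on $(0,1)$. Condition (11) holds too. Indeed, $h(r)\le h(1)r^{-2}$ on $(0,1)$ shows that it holds for $0<\theta<1/2$, and it weakens as $\theta$ decreases. ∎

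### Proof of Corollary 4

The conditions on $\rho$ and $s$ in Theorem 3 are separate. The formula for $\rho_p$ follows from (S0), and the formula for $\tau_p$ with $p\ge2$ follows from (S1).

By (2) and the monotonicity of $h$,
$$
\beta=\limsup_{r\downarrow0}\frac{\log h(r)}{\log(1/r)}.
$$
If $\theta<1/\beta$, then $r\,h(r)^\theta=O(r^\epsilon)$ for some $\epsilon>0$. If $\theta>1/\beta$, then $r\,h(r)^\theta$ is unbounded near $0$. As it varies by a bounded factor on dyadic intervals, it then lies in no $L^q((0,1),dr/r)$. So for $p<2$ the supremum of the admissible $\theta$ is $1/\max(p,\beta)$. ∎
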